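\documentclass[preprint,12pt]{elsarticle}
\usepackage{geometry}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\jj}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\Lop}{{\rm L}}
\newcommand{\Uop}{{\rm U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
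\newcommand{\eqd}{\stackrel{d}{=}}
\DeclareMathOperator{\real}{Re}

\begin{document}
\begin{frontmatter}

\title{Scale-Invariant Integrators and Self-Similar Processes:\\ Necessary and Sufficient Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Self-similar processes are often built by inverting a scale-invariant operator on a stable white noise. We determine exactly when this is possible. The operator is any homogeneous Fourier multiplier of complex order on $\R^d$ whose symbol is smooth away from the origin. The symbol may vanish, and the scaling may be anisotropic. If the equation has a solution at all, the only obstruction to self-similarity for a strictly stable noise is an algebraic resonance between the symbol and the polynomials of one degree. The same resonance governs the existence of scale-invariant inverses with values in $L_p$, for $0<p<\infty$. We also give an exact criterion for an arbitrary self-similar noise, with no moment assumption. On the line, this settles the critical parameters excluded by Amini, Fageot, and Unser. In higher dimensions, a homogeneous differential operator has a self-similar solution for every self-similar noise if and only if it has no elliptic factor.
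\end{abstract}

\end{frontmatter}

\section{Introduction}

\subsection{Scale-Invariant Equations and Self-Similar Solutions}

Many fractal models are solutions of an equation
\begin{equation}\label{eq:main}
\Lop S=W,
\end{equation}
where $W$ is a white noise and $\Lop$ is a convolution operator whose frequency response $h$ is homogeneous of some degree $\gamma$. If $W$ is $\alpha$-stable on $\R^d$, a formal rescaling suggests that
\[
S(T\cdot)\eqd T^HS\quad\text{for all }T>0,\qquad H=\gamma+\tfrac d\alpha-d .
\]
Fractional Brownian motion \cite{MvN} and linear fractional stable motion \cite{ST} are of this kind. A complex order $\gamma$ gives a complex Hurst index $H$.

The rescaling shows only that the set of solutions is invariant. Since $\Lop$ has a null space, one must still select a solution in a way that is compatible with dilations. This paper determines when such a selection exists.

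\subsection{Related Works}

Our starting point is the work of Amini, Fageot, and Unser \cite{AFU} on the one-dimensional symbols
\begin{equation}\label{eq:hab}
h_{a,b}^\gamma(\omega)=a\,\omega_+^\gamma+b\,\omega_-^\gamma,\qquad ab\neq0 .
\end{equation}
For $\real\gamma>0$, they construct scale-invariant inverses with values in $L_p$ \cite[Theorem 2.7]{AFU}. From these they obtain self-similar symmetric $\alpha$-stable processes whenever $\real\gamma+1/\alpha$ is not an integer \cite[Proposition 3.2]{AFU}. They do not decide whether some other construction works at the excluded parameters. Their whitening statement needs a lower bound on $\alpha$, and they leave skewed noises aside, pointing to a difficulty at $\alpha=1$.

In several variables, Sun and Unser \cite{SU} found the unique dilation-invariant $L_p$-valued left inverse of $(-\Delta)^{\gamma/2}$, for $\gamma>0$ and $1\le p\le\infty$, when neither $\gamma$ nor $\gamma-d+d/p$ is a nonnegative integer. Their formula also applies to other non-vanishing symbols. It is combined with general L\'evy noises in \cite{FAU}, where directional derivatives are treated as well. Kawai \cite{Kawai} studied stable motions of higher order. Operator-scaling stable fields are given by explicit stochastic integrals in \cite{BMS,LX}. Gaussian self-similar fields with stationary increments of any order are classified through their spectral measures in \cite{Dob,SSH}.

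Two deterministic theories are close to our subject. Bourdaud \cite{Bou} studied how to choose representatives of distributions modulo polynomials in homogeneous Besov spaces, where integer exponents are again critical. G\r{a}rding \cite{Gar} and von Grudzinski \cite{Gru} studied homogeneous and quasihomogeneous distributions, and \cite{Gru} gives necessary and sufficient conditions for solving constant-coefficient equations in that class. The sample paths of a self-similar process are in general not homogeneous, so these conditions do not apply directly to \eqref{eq:main}.

\subsection{Contributions and Outline}

The main results hold in every dimension and for every homogeneous symbol of complex order that is smooth away from the origin.

\begin{enumerate}
\item \textit{Integrators.} For $0<p<\infty$, we characterize the operators that have a scale-invariant inverse with values in $L_p$ (Theorem~\ref{thm:Lp}).
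\item \textit{Arbitrary noises.} For any self-similar $W$, we give a necessary and sufficient condition for \eqref{eq:main} to have a self-similar solution (Theorem~\ref{thm:general}).
\item \textit{Stable noises.} For every stable white noise, skewed or not, we reduce that condition to solvability and an algebraic property of $h$ (Theorem~\ref{thm:stable}). The answer is fully explicit on the line and for differential operators (Corollaries~\ref{cor:line} and~\ref{cor:pde}). We also determine when the solution is unique.
\end{enumerate}

The subtraction of a Taylor polynomial in the Fourier domain is taken from \cite{SU,AFU}. We combine it with a projection in the angular variable, which handles the zeros of $h$ and the critical degree together. The probabilistic ingredients are versions of two known facts: Tanny's zero-one law \cite{Tanny} and Schmidt's theorem on tight cocycles \cite{Schmidt,AW}.

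Section~\ref{sec:op} states the results on operators and Section~\ref{sec:proc} those on processes. Section~\ref{sec:lem} contains the lemmas, Section~\ref{sec:proofs} the proofs, and Section~\ref{sec:concl} concluding remarks.

\section{Scale-Invariant Operators and their Integrators}\label{sec:op}

\subsection{Symbols, Integrators, and Resonance}

Fix $E={\rm diag}(e_1,\dots,e_d)$ with $e_i>0$, and let $\nu=e_1+\dots+e_d$. Ordinary scaling corresponds to $E={\rm Id}$ and $\nu=d$. For a function or distribution $f$ and $T>0$, we write $f_T=f(T^E\cdot)$. We call $f$ homogeneous of degree $\lambda$ if $f_T=T^\lambda f$ for all $T$.

Let $\Omega=\R^d\setminus\{0\}$ and let $\Sigma$ be the unit sphere. Each $\omega\in\Omega$ is uniquely of the form $\rho^E\theta$ with $\rho=\rho(\omega)>0$ and $\theta\in\Sigma$. Functions of $\rho$ are called radial. We fix a smooth radial $\chi$ that equals $1$ for $\rho\le1$ and $0$ for $\rho\ge2$, and we set
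\[
A=\{\tfrac18\le\rho\le8\},\qquad \|g\|_N=\max_{|\beta|\le N}\sup_A|\partial^\beta g| .
\]
The Schwartz space is $\cS$. We write $\cD=C_c^\infty(\Omega)$, and $\cD_A$ for its elements supported in $A$. Functions are complex-valued, pairings are bilinear, and $\wh f(y)=\cF f(y)=\int f(\omega)\ee^{-\jj\omega\cdot y}\dd\omega$.

The monomial $\omega^\beta$ has degree $\sum e_i\beta_i$. Let $\Lambda$ be the set of these degrees, so that $\Lambda=\{0,1,2,\dots\}$ for ordinary scaling. For real $m$, let $\cP_m$ be the span of the monomials of degree $m$. It is $\{0\}$ if $m\notin\Lambda$.

A \emph{symbol of order} $\gamma\in\C$ is a function $h\in C^\infty(\Omega)$, not identically zero, that is homogeneous of degree $\gamma$. We denote by $\Lop$ the associated Fourier multiplier. Its adjoint satisfies $\Lop^*\wh f=\wh{hf}$ for $f\in\cD$. The symbol is \emph{elliptic} if it has no zero in $\Omega$. It is \emph{regular} if it is elliptic, or if it is real-analytic and vanishes identically on no component of $\Omega$. The symbols \eqref{eq:hab} and all nonzero homogeneous polynomials are regular.

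\begin{definition}[\bf Integrators]
An \emph{$L_p$-integrator} for $\Lop$ is a continuous linear map $\Uop:\cS\to L_p$ such that $\Uop\,\wh{hf}=\wh f$ for all $f\in\cD$. It is \emph{scale-invariant} if $\Uop(\varphi_T)=T^{-\gamma}(\Uop\varphi)_T$ for all $\varphi\in\cS$ and $T>0$.
\end{definition}

We write $j_\omega g\in\C[[X_1,\dots,X_d]]$ for the Taylor series of $g$ at $\omega$.

\begin{definition}[\bf Resonance]
For $m\in\R$, let
\[
\cQ_m=\{q\in\cP_m:\ j_\omega h\text{ divides }j_\omega q\text{ for every }\omega\in\Omega\}.
\]
The pair $(h,m)$ is \emph{resonant} if some $q\in\cQ_m$ is not the product of $h$ and a polynomial.
\end{definition}

For regular $h$, resonance means that $q/h$ is smooth on $\Omega$ but not a polynomial, for some $q\in\cP_m$. If $q=hr$ with $r$ a polynomial, then $r$ is unique and homogeneous of degree $m-\gamma$.

\subsection{Existence of Scale-Invariant Integrators}

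\begin{theorem}\label{thm:Lp}
Let $h$ be a symbol of order $\gamma\in\C$, let $0<p<\infty$, and put $m=\real\gamma+\nu/p-\nu$.
\begin{enumerate}[(i)]
\item $\Lop$ has an $L_p$-integrator if and only if there are $N$ and $C$ such that
\begin{equation}\label{eq:Ep}
\|\wh f\|_{L_p}\le C\|hf\|_N\qquad\text{for all }f\in\cD_A .
\end{equation}
This holds for every $p$ if $h$ is regular.
\item $\Lop$ has a scale-invariant $L_p$-integrator if and only if \eqref{eq:Ep} holds and $(h,m)$ is not resonant.
\end{enumerate}
\end{theorem}

Resonance is easy to test in the main examples. If $h$ is a homogeneous polynomial, we write $h=h^{\rm e}h^{\rm r}$. Here the \emph{elliptic factor} $h^{\rm e}$ is the product, with multiplicities, of the irreducible factors of $h$ over $\C$ that have no zero in $\Omega$.

\begin{prop}\label{prop:res}
\begin{enumerate}[(i)]
\item Let $d=1$, $E=1$, $h=h_{a,b}^\gamma$, and $m=\real\gamma+1/p-1$. Then $(h,m)$ is resonant if and only if $\real\gamma+1/p\in\{1,2,\dots\}$ and $h$ is not of the form $c\,\omega^n$ with $n\in\Z$.
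\item Let $d\ge2$ and let $h$ be elliptic. Then $(h,m)$ is resonant if and only if $m\in\Lambda$ and $1/h$ is not a polynomial.
\item Let $d\ge2$ and let $h$ be a polynomial. Then $(h,m)$ is resonant if and only if $h^{\rm e}$ is not constant and $m-\deg h^{\rm r}\in\Lambda$.
\end{enumerate}
\end{prop}

\begin{remark}\label{rem:elliptic}
Let $h$ be elliptic, and let $f^{<k}$ be the sum of the Taylor terms of $f\in\cS$ at $0$ of degree less than $k$. For $k>\real\gamma-\nu$, Lemma~\ref{lem:kernel} below gives
\[
\big|\cF\big[(f-f^{<k})/h\big]\big|\le C\rho^{\real\gamma-\nu-k}\quad\text{on }\Omega .
\]
This removes the logarithms from the decay bounds of \cite[Theorem 2.7(iii),(v)]{AFU}. If $m\notin\Lambda$, the same lemma shows that our integrator is $\Uop\wh f=\cF[(f-f^{<m})/h]$ on $\Omega$, which is the formula of \cite{SU,AFU}.
\end{remark}

\section{Self-Similar Processes with Complex Hurst Index}\label{sec:proc}

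\subsection{Generalized Processes and Solutions}

A \emph{process} $S$ is a random element of $\cS'$, and we write $\wh S(f)=\langle S,\wh f\rangle$. It is \emph{self-similar with index} $H\in\C$ if $S_T\eqd T^HS$ for all $T>0$. Equivalently,
\[
\big(T^{-H}\wh S(f_T)\big)_{f\in\cS}\eqd\big(\wh S(f)\big)_{f\in\cS}.
\]
It is \emph{self-similar modulo polynomials} if this holds with $\cD$ in place of $\cS$.

A nonlocal $\Lop$ acts on $\cS'$ only modulo polynomials, and we read \eqref{eq:main} in that sense.

\begin{definition}[\bf Solutions]
A process $S$ is a \emph{solution} of \eqref{eq:main} if $(\wh S(hf))_{f\in\cD}\eqd(\wh W(f))_{f\in\cD}$. It is a \emph{pathwise solution} if these two families are almost surely equal. The equation is \emph{solvable} if it has a solution.
\end{definition}

Our non-existence results exclude all solutions in law, and our existence results produce pathwise solutions.

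\subsection{Arbitrary Self-Similar Noises}

\begin{theorem}\label{thm:general}
Let $h$ be a symbol of order $\gamma$, let $H\in\C$, and put $m=\real H$. Let $W$ be self-similar modulo polynomials with index $H-\gamma$.
\begin{enumerate}[(i)]
\item If $h$ is regular, then \eqref{eq:main} is solvable.
\item Equation \eqref{eq:main} has a self-similar solution of index $H$ if and only if it has a solution $S^0$ such that, for every $q\in\cQ_m$,
\begin{equation}\label{eq:tight}
\text{the family }\ \big\{\wh{S^0}\big((\chi_T-\chi)q\big)\big\}_{T>0}\ \text{ is tight.}
\end{equation}
This condition does not depend on the choice of $S^0$. When it holds, there is a self-similar pathwise solution $S=\Phi(W)$, where $\Phi$ is measurable and $\Phi(T^{\gamma-H}W_T)=T^{-H}\Phi(W)_T$ almost surely for each $T$.
\item Condition \eqref{eq:tight} holds for every solution if $\cQ_m=\{0\}$. It also does if $W$ is self-similar with index $H-\gamma$ and $(h,m)$ is not resonant.
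\end{enumerate}
\end{theorem}

No stationarity, independence, or integrability is assumed. For $h=1$, the theorem says that every process that is self-similar modulo polynomials with $\real H\notin\Lambda$ has a self-similar representative.

\subsection{Stable White Noises}

Let $\Psi$ be the L\'evy exponent of a nondegenerate real $\alpha$-stable law, $0<\alpha\le2$. Thus $\real\Psi(\xi)=-c_0|\xi|^\alpha$ with $c_0>0$. The associated white noise is the real process with
\[
\mathbb E\,\ee^{\jj\langle W,\varphi\rangle}=\exp\int\Psi(\varphi(x))\,\dd x\qquad\text{for real }\varphi\in\cS ;
\]
see \cite{FAU}. Adding a constant to $W$ does not change the set of solutions, so there are two cases \cite{ST}.
\begin{itemize}
\item $W$ is \emph{strictly stable}: $\Psi(t\xi)=t^\alpha\Psi(\xi)$ for $t>0$. Then $W$ is self-similar with index $\nu/\alpha-\nu$. This includes all symmetric stable noises.
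\item $W$ is \emph{skewed Cauchy}: $\alpha=1$ and $\Psi(\xi)=-c_0|\xi|+\jj c_1\xi\log|\xi|$ with $c_1\ne0$. Then $W_T\eqd W-c_1\nu\log T$, so $W$ is self-similar only modulo polynomials.
\end{itemize}

\begin{theorem}\label{thm:stable}
Let $h$ be a symbol of order $\gamma\in\C$ and let $W$ be an $\alpha$-stable white noise. Put $H=\gamma+\nu/\alpha-\nu$ and $m=\real H$.
\begin{enumerate}[(i)]
\item If $W$ is strictly stable, then \eqref{eq:main} is solvable if and only if \eqref{eq:Ep} holds with $p=\alpha$. It has a self-similar solution if and only if, in addition, $(h,m)$ is not resonant.
\item If $W$ is skewed Cauchy, then \eqref{eq:main} has a self-similar solution if and only if it is solvable, $(h,m)$ is not resonant, and $h$ is not a polynomial.
\end{enumerate}
When the conditions hold, there is a self-similar pathwise solution of index $H$. When they fail, there is no self-similar solution of any index.
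\end{theorem}

The next two corollaries follow from Theorems~\ref{thm:general} and~\ref{thm:stable} and Proposition~\ref{prop:res}.

\begin{corollary}\label{cor:line}
Let $d=1$ and $h=h_{a,b}^\gamma$, with any $\gamma\in\C$. For a strictly $\alpha$-stable white noise, a self-similar solution exists if and only if
\[
\real\gamma+\tfrac1\alpha\notin\{1,2,\dots\}\qquad\text{or}\qquad h(\omega)=c\,\omega^n\ \text{ with }n\in\Z .
\]
For a skewed Cauchy noise, one exists if and only if $\real\gamma\notin\{0,1,2,\dots\}$.
\end{corollary}

Hence the parameters excluded in \cite[Proposition 3.2]{AFU} cannot be reached by any construction, except for the ordinary derivatives. A nonzero imaginary part of $\gamma$ does not remove the obstruction.

\begin{corollary}\label{cor:pde}
Let $d\ge2$ and let $h$ be a nonzero homogeneous polynomial.
\begin{enumerate}[(i)]
\item If $h^{\rm e}$ is constant, then \eqref{eq:main} has a self-similar solution for every self-similar $W$.
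\item If $h^{\rm e}$ is not constant and $W$ is a strictly $\alpha$-stable white noise, then a self-similar solution exists if and only if $\deg h^{\rm e}+\nu/\alpha-\nu\notin\Lambda$. This fails for infinitely many $\alpha$.
\end{enumerate}
\end{corollary}

For example, the wave and Schr\"odinger operators fall under (i). The heat equation on the whole of $\R^{1+n}$, with parabolic scaling, has no self-similar solution exactly when $(n+2)/\alpha-n\in\{0,1,\dots\}$. With symmetric Cauchy noise, $(\partial_1^2+\partial_2^2)S=W$ has a self-similar solution on $\R^3$ but none on $\R^2$.

\subsection{Uniqueness and Whitening}

\begin{prop}\label{prop:unique}
In the setting of Theorem~\ref{thm:general}, suppose that a self-similar solution of index $H$ exists.
\begin{enumerate}[(i)]
\item Its law is unique if and only if $h$ is elliptic and $m\notin\Lambda$.
\item If $h$ is a polynomial and $W$ is self-similar with index $H-\gamma$, then it can be chosen so that $\Lop S=W$ holds almost surely in $\cS'$, with no polynomial ambiguity.
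\end{enumerate}
\end{prop}

By (i), the processes of \cite[Proposition 3.2]{AFU} are the only self-similar solutions with their parameters, up to the complex conjugation in that paper's convention. Whitening is understood there as an exact right-inverse identity, which restricts $\alpha$. Modulo polynomials no restriction is needed, and the following remark shows that no information is lost.

\begin{remark}
A stable white noise is almost surely determined by its class modulo polynomials, and hence by any pathwise solution. Take a real $\phi\in C_c^\infty((0,1)^d)$ with $\int\phi=1$. The variables $\langle W,\phi(\cdot-n)\rangle$, $n\in\Z^d$, are independent with a common law $\mu$. Their empirical laws over growing cubes therefore converge to $\mu$ almost surely. Adding a nonzero constant to $W$ shifts this limit. Adding a nonconstant polynomial sends the empirical mass to infinity. Thus $W$ is the only member of its class whose empirical laws converge to $\mu$.
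\end{remark}

\section{Useful Lemmas}\label{sec:lem}

We use three classical facts; see \cite{Mal,Tou}. Here $O\subset\R^d$ is open.
\begin{enumerate}[(F1)]
\item (Whitney) For $a\in C^\infty(O)$, the closure of $aC^\infty(O)$ in $C^\infty(O)$ consists of the functions $g$ such that $j_ya$ divides $j_yg$ for all $y\in O$.
\item (\L ojasiewicz, Malgrange) If $a$ is real-analytic, then $aC^\infty(O)$ is closed.
\item An irreducible convergent power series remains irreducible as a formal series. Divisibility between convergent series, or between rational functions regular at the origin, is unchanged on passing to formal series.
\end{enumerate}
If $h$ is regular, multiplication by $h$ on $C^\infty(\Omega)$ is injective with closed range, by (F2) in the analytic case. By the open mapping theorem, for each $N$ there are $N'$ and $C$ with
\begin{equation}\label{eq:div}
\|f\|_N\le C\|hf\|_{N'}\qquad(f\in\cD_A).
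\end{equation}
By (F1), for any symbol, $\cQ_m$ consists of the $q\in\cP_m$ that are limits in $C^\infty(\Omega)$ of functions $hu_n$ with $u_n$ smooth. Restricting $u_n$ to $\Sigma$ and extending again, we may take each $u_n$ homogeneous of degree $m-\gamma$.

We put $\psi=-\partial_t\chi_t|_{t=1}\in\cD_A$, so that $\chi_t-\chi_{t'}=\int_t^{t'}\psi_\tau\,\dd\tau/\tau$.

\begin{lemma}\label{lem:kernel}
Let $g\in C^\infty(\Omega)$ and $\lambda>-\nu$. Suppose that $\|g_T\|_N\le C_NT^\lambda$ for all $N$ and $T$. Then $\wh g$ is continuous on $\Omega$ and $|\wh g|\le C\rho^{-\nu-\lambda}$ there. Moreover, $\cF[(\chi_t-\chi_{t'})g]\to\wh g$ locally uniformly on $\Omega$ as $t\to0$ and $t'\to\infty$.
\end{lemma}

\begin{proof}
The function $g$ is locally integrable and tempered, so the convergence holds in $\cS'$. Since $\psi_\tau g=(\psi g_{1/\tau})_\tau$, integration by parts gives, for every $M$,
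\[
|\cF[\psi_\tau g](y)|\le C_M\,\tau^{-\nu-\lambda}\,(1+\rho(y)/\tau)^{-M}.
\]
For $M>\nu+\lambda$, the integral of the right side against $\dd\tau/\tau$ converges locally uniformly on $\Omega$ and equals a constant times $\rho(y)^{-\nu-\lambda}$.
\end{proof}

We now set up the main construction. Fix $H\in\C$ and $m=\real H$. Let $Y$ be $\C$ or $L_p$, with (quasi-)norm $\|\cdot\|$. For a linear map $w:\cD\to Y$, put $w^T(f)=T^{\gamma-H}w(f_T)$. We call $w$ \emph{$N$-tame} if for every $\varepsilon>0$ there is $C_\varepsilon$ such that
\[
\|w^T(f)\|\le C_\varepsilon\max(T,1/T)^\varepsilon\,\|hf\|_N\qquad(f\in\cD_A,\ T>0).
\]
This property is invariant under $w\mapsto w^T$. A radial partition of unity shows that it suffices to check it for $T\in2^\Z$.

Call $g$ \emph{admissible} if it is a $C^N$ limit of functions $hf_n$, where the $f_n\in\cD$ are supported in a common compact subset of $\Omega$. For $N$-tame $w$, a partition of unity shows that $\wt w(g)=\lim w(f_n)$ exists and depends only on $g$. It satisfies $\wt w(g_T)=T^H\wt{w^T}(g)$. If $g$ is supported in the interior of $A$, we may take $f_n\in\cD_A$, and so
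\begin{equation}\label{eq:wtilde}
\|\wt w(g_T)\|\le C_\varepsilon\,T^m\max(T,1/T)^\varepsilon\,\|g\|_N .
\end{equation}
The functions $(\chi_T-\chi)q$ with $q\in\cQ_m$ are admissible.

\begin{lemma}\label{lem:ext}
Fix $N$. To each $N$-tame $w$ and each linear $z:\cQ_m\to Y$ one can assign a continuous linear map $V_{w,z}:\cS\to Y$ with the following properties.
\begin{enumerate}[(i)]
\item $V_{w,z}(hf)=w(f)$ for $f\in\cD$, and $V_{w,z}(\chi q)=z(q)$ for $q\in\cQ_m$.
\item $T^{-H}V_{w,z}(f_T)=V_{w^T,z^T}(f)$ for $f\in\cS$, where
\begin{equation}\label{eq:zT}
z^T(q)=T^{m-H}\big[z(q)+\wt w\big((\chi_T-\chi)q\big)\big].
\end{equation}
\item $V_{\sigma w,\sigma z}=\sigma V_{w,z}$ for every linear isometry $\sigma$ of $Y$. If $Y=\C$, each $V_{w,z}(f)$ is a measurable function of $z$ and the values of $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: an angular projection.} Let $\mathcal H^s$ be the $L_2$-Sobolev space of integer order $s$ on $\Sigma$, and let $\cK_s$ be the closure of $hC^\infty(\Sigma)$ in it. We identify $\cP_m$ with its restriction to $\Sigma$. The finite-dimensional spaces $\cP_m\cap\cK_s$ decrease to $\cQ_m$. So we can fix $s$ such that $\cP_m\cap\cK_s=\cQ_m$ and $\mathcal H^s\subset C^N(\Sigma)$.

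Write $\cP_m=\cQ_m\oplus\mathcal R$. The sum $\cK_s\oplus\mathcal R$ is direct and closed. Project orthogonally onto it, and then onto $\cK_s$ along $\mathcal R$. This defines a bounded projection $\Pi$ of $\mathcal H^s$ onto $\cK_s$ with $\Pi\cP_m=\cQ_m$. We let it act on $g\in C^\infty(\Omega)$ by
\[
(\Pi g)(t^E\theta)=\Pi\big[g(t^E\cdot)|_\Sigma\big](\theta).
\]
Then $\Pi$ commutes with dilations and with multiplication by radial functions. It fixes $hC^\infty(\Omega)$ and $\cQ_m$, maps $\cP_m$ onto $\cQ_m$, and satisfies $\|\Pi g\|_N\le C\|g\|_{N+s}$.

For radial $\eta\in\cD$, the function $\eta\,\Pi g$ is admissible. Indeed, it is a smooth, compactly supported function of $t$ with values in $\cK_s$. Expand it in an orthonormal basis of $\cK_s$ taken from $hC^\infty(\Sigma)$. The partial sums lie in $h\cD$. They converge in $\mathcal H^s$, uniformly in $t$ together with all $t$-derivatives, and hence in $C^N$.

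\emph{Step 2: summation over scales.} For $f\in\cS$, let $f^{=}\in\cP_m$ be the part of degree $m$ of the Taylor series at $0$, and put
\[
g=f-f^{<m}-\chi f^{=}.
\]
Let $\delta>0$ be the distance from $m$ to $\Lambda\setminus\{m\}$. Taylor's formula for small $t$, and the decay of $f$ for large $t$, give
\begin{equation}\label{eq:taylor}
\|g_t\|_{N+s}\le|f|\;t^m\min(t,1/t)^\delta\qquad(t>0),
\end{equation}
where $|\cdot|$ is a continuous seminorm on $\cS$. For $\tau\in[\frac12,2]$ we have
\[
(\chi_{\tau t}-\chi_t)\,\Pi g=\big((\chi_\tau-\chi)\,\Pi(g_{1/t})\big)_t .
\]
Therefore \eqref{eq:wtilde}, with $\varepsilon=\delta/2$, and \eqref{eq:taylor} yield
\[
\big\|\wt w\big((\chi_{\tau t}-\chi_t)\Pi g\big)\big\|\le C|f|\min(t,1/t)^{\delta/2}.
\]
We sum over dyadic scales, using the subadditivity of $\|\cdot\|^p$ if $p<1$. It follows that
\[
I_w(g)=\lim_{t\to0,\ t'\to\infty}\wt w\big((\chi_t-\chi_{t'})\Pi g\big)
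\]
exists and has norm at most $C|f|$. Replacing $(t,t')$ by $(tT,t'T)$ shows that $I_w(g_T)=T^HI_{w^T}(g)$.

\emph{Step 3: definition.} Set
\[
V_{w,z}(f)=I_w(g)+z(\Pi f^{=}).
\]
Property (i) is immediate. Property (iii) holds because $I_w(g)$ is an iterated limit of values of $w$ at test functions that do not depend on $w$. For (ii), note that $(f_T)^{=}=T^mf^{=}$, and that the remainder associated with $f_T$ is $g_T+T^m(\chi_T-\chi)f^{=}$. With $q=\Pi f^{=}$, this gives
\[
V_{w,z}(f_T)=T^HI_{w^T}(g)+T^m\big[\wt w\big((\chi_T-\chi)q\big)+z(q)\big]. \qedhere
\]
\end{proof}

The next lemma is a form of Tanny's law \cite{Tanny}. It replaces all moment assumptions.

\begin{lemma}\label{lem:tanny}
Let $(X_j)_{j\in\Z}$ be a stationary sequence in $[0,\infty]$. Almost surely on the event that $\sup_jX_j/(1+|j|)<\infty$, we have $X_j/|j|\to0$ as $|j|\to\infty$.
\end{lemma}

\begin{proof}
For an integer $M$, let $Z_n=\sup_j(X_j-M|j-n|)$. The events $\{Z_0<\infty\}$ are shift-invariant and, as $M$ grows, exhaust the event in the statement. Conditionally on one of them, $(Z_n)$ is stationary and $|Z_{n+1}-Z_n|\le M$. By Birkhoff's theorem, $Z_n/n$ converges almost surely as $n\to\pm\infty$. The limits vanish, since $Z_n/n\to0$ in probability. Finally, $0\le X_n\le Z_n$.
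\end{proof}

We also need a version of Schmidt's theorem \cite{Schmidt,AW} for cocycles of isometries. We include the standard Hilbert-space argument.

\begin{lemma}\label{lem:schmidt}
Let $(\mathcal W,\mathbb P)$ be a probability space and $\mathcal Z$ a finite-dimensional Euclidean space. Let a group act on $\mathcal W\times\mathcal Z$ by measurable maps $\Theta^T(w,z)=(w^T,\iota^T_w(z))$, where $w\mapsto w^T$ preserves $\mathbb P$ and each $\iota_w^T$ is an isometry. Suppose that the random vectors $\iota_w^T(0)$ form a tight family. Then there is a measurable $\zeta:\mathcal W\to\mathcal Z$ such that $\zeta(w^T)=\iota_w^T(\zeta(w))$ almost surely for each $T$.
\end{lemma}

\begin{proof}
The group acts unitarily on $L_2(\mathbb P\otimes\dd z)$. Let $G_0(w,\cdot)$ be the uniform density on the unit ball. Let $G$ be the element of least norm in the closed convex hull of the functions $G_0\circ\Theta^T$. By uniqueness, $G$ is invariant.

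Every element of the hull is nonnegative and has $z$-integral at most $1$ for almost every $w$. The density $G_0\circ\Theta^T(w,\cdot)$ is supported in $\{|z|\le1+|\iota_w^T(0)|\}$. By tightness, for each $\varepsilon$ there is $R$ such that every element of the hull has total mass at least $1-\varepsilon$ on $\{|z|\le R\}$. Hence $G(w,\cdot)$ is almost surely a probability density. Let $\zeta(w)$ be the minimizer of
\[
y\mapsto\int\Big(\sqrt{1+|y-z|^2}-\sqrt{1+|z|^2}\Big)G(w,z)\,\dd z .
\]
This function is finite, strictly convex, and coercive, so $\zeta$ is well defined and measurable. The minimizer commutes with isometries of $\mathcal Z$. By invariance, $G(w^T,\cdot)$ is the image of $G(w,\cdot)$ under $\iota_w^T$, and the claim follows.
\end{proof}

The next two lemmas serve only to treat non-regular symbols when $p<1$. The first is a case of Tougeron's semicontinuity of the height of an ideal \cite{Tou}.

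\begin{lemma}\label{lem:coprime}
Let $u$ and $v$ be smooth near $x$. If $j_xu$ and $j_xv$ have no common non-unit factor, then the same holds at all nearby points.
\end{lemma}

\begin{proof}
This is clear if one of them is a unit. Otherwise they generate an ideal of height two. By prime avoidance, there are linear forms $\ell_1,\dots,\ell_{d-2}$ such that $J_y=(j_yu,j_yv,\ell_1,\dots,\ell_{d-2})$ has finite codimension $k$ for $y=x$. Let $\mathfrak m$ be the maximal ideal. The codimension of $J_y+\mathfrak m^{k+1}$ is the corank of a matrix that is continuous in $y$, so it is at most $k$ near $x$. Hence $J_y+\mathfrak m^i=J_y+\mathfrak m^{i+1}$ for some $i\le k$, and Nakayama's lemma gives $\mathfrak m^i\subset J_y$. A common non-unit factor would place $J_y$ in a proper ideal with $d-1$ generators, contrary to Krull's height theorem.
\end{proof}

\begin{lemma}\label{lem:smooth}
Suppose that $\sup|f|\le C\|hf\|_N$ for all $f\in\cD_A$. Then $\cQ_m\subset hC^\infty(\Omega)$.
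\end{lemma}

\begin{proof}
Let $q\in\cQ_m$ be nonzero and fix $x\in\Sigma$. Factor the germ of $q$ at $x$ as a unit times $\prod\pi_i^{n_i}$, with distinct irreducible analytic germs $\pi_i$. By (F3), $j_xh$ is a unit times $j_xa$, where $a=\prod\pi_i^{k_i}$ and $k_i\le n_i$.

We first show that $j_yh$ divides $j_ya$ for $y$ near $x$. For each $i$, choose a coordinate derivative $\partial$ that lowers the order of vanishing of $\pi_i$ by exactly one. Then $\pi_i\nmid\partial\pi_i$. Writing $j_xh=\pi_i^{k_i}b$ with $\pi_i\nmid b$, we get
\[
\partial^{k_i}j_xh\equiv k_i!\,(\partial\pi_i)^{k_i}\,b\not\equiv0\pmod{\pi_i}.
\]
By Lemma~\ref{lem:coprime}, $j_y\pi_i$ and $\partial^{k_i}j_yh$ are coprime for $y$ near $x$. Now any irreducible factor of $j_yh$ divides $j_yq$, and hence some $j_y\pi_i$. By coprimality, its multiplicity in $j_yh$ is at most $k_i$. This proves the claim.

By (F1), there are smooth $u_n$ with $hu_n\to a$ in $C^\infty$ near $x$. Applying the hypothesis after a cutoff, we see that $u_n$ converges uniformly near $x$ to a continuous function $u$. A comparison of the lowest-order Taylor terms at $y$ shows that $u(y)$ is the constant term of $j_ya/j_yh$. Thus $u(x)\ne0$. By continuity, $j_ya/j_yh$ is a unit for all $y$ near $x$.

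By (F1) and (F2), it follows that $h=av$ near $x$, with $v$ smooth and $v(x)\neq0$. So $q/h=(q/a)/v$ extends smoothly near $x$. These extensions agree because $\{q\ne0\}$ is dense, and homogeneity gives the result on $\Omega$.
\end{proof}

For the last lemma, take $Y=L_p$, $H=\gamma+\nu/p-\nu$, and $w=\cF$. Then
\begin{equation}\label{eq:sigma}
w^T=\sigma^Tw,\qquad\text{where }\ \sigma^Tu=T^{-\nu/p}u_{1/T}.
\end{equation}
Since $\sigma^T$ is an isometry of $L_p$, the map $\cF$ is $N$-tame exactly when \eqref{eq:Ep} holds.

\begin{lemma}\label{lem:obstruction}
Assume \eqref{eq:Ep}, and let $q\in\cQ_m$ with $m=\real\gamma+\nu/p-\nu$. If $\wt\cF\big((\chi_T-\chi)q\big)$ is bounded in $L_p$ for $T>0$, then $q$ is the product of $h$ and a polynomial.
\end{lemma}

\begin{proof}
Put $\lambda=m-\gamma$, so that $\real\lambda+\nu=\nu/p>0$. We first find $F\in\cD'(\Omega)$, homogeneous of degree $\lambda$, such that $hF=q$ and $\wt\cF(\eta q)=\wh{\eta F}$ for all radial $\eta\in\cD$.

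If $p\ge1$, take $u_n$ homogeneous of degree $\lambda$ with $hu_n\to q$. The functions $\wh{\eta u_n}$ converge in $L_p$, hence in $\cS'$, and we set $F=\lim u_n$. If $p<1$, then for $f\in\cD_A$,
\[
\sup|f|\le C\|\wh f\|_{L_1}\le C\|\wh f\|_{L_\infty}^{1-p}\|\wh f\|_{L_p}^p\le C'(\sup|f|)^{1-p}\|\wh f\|_{L_p}^p .
\]
So \eqref{eq:Ep} implies the hypothesis of Lemma~\ref{lem:smooth}, and we take the smooth function $F=q/h$.

For $\phi\in\cS$ we have $\langle\psi_\tau F,\phi\rangle=\tau^{-\nu-\lambda}\langle\psi F,\phi_{1/\tau}\rangle$, which is integrable against $\dd\tau/\tau$. This integral extends $F$ to a homogeneous tempered distribution. The function $K=\wh{\chi F}$ is continuous, and
\[
\wh{\chi_TF}=T^{-\nu-\lambda}K_{1/T},\qquad|T^{-\nu-\lambda}|=T^{-\nu/p}.
\]
As $T\to\infty$, this tends to $0$ pointwise. The hypothesis and Fatou's lemma then give $K\in L_p$. Consequently, for each $\varepsilon>0$,
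\[
\int_{\rho>\varepsilon}|\wh{\chi_TF}|^p=\int_{\rho>\varepsilon/T}|K|^p\longrightarrow0\qquad\text{as }T\to0 .
\]
On the other hand, $\wh{\chi_TF}\to\wh F$ in $\cS'$ as $T\to0$. If $p<1$, this convergence is locally uniform on $\Omega$ by Lemma~\ref{lem:kernel}. In both cases $\wh F$ vanishes on $\Omega$, so $F$ is a polynomial.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:Lp}}

Take $H=\gamma+\nu/p-\nu$ and $w=\cF$. To an operator $\Uop$ we associate $V(f)=\Uop\wh f$. Scale invariance of $\Uop$ is equivalent to $T^{-H}V(f_T)=\sigma^TV(f)$.

(i) If $\Uop$ is an integrator, then $\wh f=V(hf)$, and the continuity of $V$ on $\cD_A$ gives \eqref{eq:Ep}. Conversely, under \eqref{eq:Ep}, the map $V_{w,0}$ of Lemma~\ref{lem:ext} defines an integrator. For regular $h$, \eqref{eq:Ep} follows from \eqref{eq:div}, because $\|\wh f\|_{L_p}\le C\|f\|_N$ on $\cD_A$ for large $N$.

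(ii) Suppose that \eqref{eq:Ep} holds and that $(h,m)$ is not resonant. For $q=hr\in\cQ_m$, set $z(q)=\wh{\chi r}$. By \eqref{eq:zT},
\[
z^T(q)=T^{m-H}\wh{\chi_Tr}=T^{\gamma-H}\cF[(\chi r)_T]=\sigma^Tz(q).
\]
Together with \eqref{eq:sigma} and Lemma~\ref{lem:ext}(ii),(iii), this shows that $V_{w,z}$ defines a scale-invariant integrator.

Conversely, let $\Uop$ be a scale-invariant integrator and let $q\in\cQ_m$. By continuity of $V$,
\[
\wt\cF\big((\chi_T-\chi)q\big)=V\big((\chi_T-\chi)q\big)=T^{H-m}\sigma^TV(\chi q)-V(\chi q).
\]
This is bounded in $L_p$, so Lemma~\ref{lem:obstruction} rules out resonance. \hfill$\blacksquare$

\subsection{Proof of Proposition \ref{prop:res}}

For elliptic $h$ we have $\cQ_m=\cP_m$. In case (i), $m\in\Lambda$ means $\real\gamma+1/p\in\{1,2,\dots\}$. If $\omega^m/h$ is a polynomial, it is a monomial, so $h=c\,\omega^n$. Conversely, if $h=c\,\omega^n$ and $m\in\Lambda$, then $m-n=1/p-1$ is an integer greater than $-1$, so $\omega^m/h$ is a polynomial.

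For $d\ge2$ we use the following observation. Let $\pi$ be an irreducible polynomial with a zero $\omega\in\Omega$, and let $q$ be a polynomial such that $j_\omega\pi^n$ divides $j_\omega q$. By (F3), $\pi^n$ divides $uq$ for some polynomial $u$ with $u(\omega)\ne0$. Since $\pi\nmid u$, it follows that $\pi^n$ divides $q$. This applies in particular to the coordinate functions.

In case (ii), there is no resonance if $m\notin\Lambda$ or if $1/h$ is a polynomial. Conversely, suppose that $\omega^\beta=hr$ for a monomial of degree $m$ and a polynomial $r$. Then $r=\omega^\beta/h$ with $1/h$ smooth. By the observation, $\omega^\beta$ divides $r$, so $1/h$ is a polynomial.

In case (iii), the factors of $h$ are homogeneous, and the observation gives $\cQ_m=h^{\rm r}\,\cP_{m-\deg h^{\rm r}}$. So resonance means that some element of $\cP_{m-\deg h^{\rm r}}$ is not a multiple of $h^{\rm e}$. A nonconstant $h^{\rm e}$ divides no monomial, and the claim follows. \hfill$\blacksquare$

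\subsection{Proof of Theorem \ref{thm:general}}

Take $Y=\C$ and let $w$ be the restriction of $\wh W$ to $\cD$. Its law is invariant under $w\mapsto w^T$. Define
\[
M_j^N(w)=\sup\big\{|w^{2^j}(f)|:\ f\in\cD_A,\ \|hf\|_N\le1\big\}.
\]
The supremum may be restricted to a countable dense set. Hence $(M_j^N)_{j\in\Z}$ is a stationary sequence of random variables in $[0,\infty]$.

\emph{Tameness.} Suppose that $h$ is regular or that \eqref{eq:main} is solvable. We claim that, almost surely, there is $N$ such that
\begin{equation}\label{eq:growth}
\sup_j\frac{\log^+M_j^N}{1+|j|}<\infty .
\end{equation}
Every $v\in\cS'$ satisfies $|v(g_T)|\le C\max(T,1/T)^{C}\|g\|_N$ on $\cD_A$, for some $C$ and $N$. For regular $h$, apply this to $v=\wh W$ and use \eqref{eq:div}. If $S^0$ is a solution, apply it to $v=\wh{S^0}$. The map $w_0(f)=v(hf)$ satisfies $w_0^T(f)=T^{-H}v((hf)_T)$, so \eqref{eq:growth} holds for $w_0$, which has the same law as $w$. This proves the claim.

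By Lemma~\ref{lem:tanny}, $w$ is almost surely $N$-tame for some $N$. The least such $N$ is measurable and invariant under $w\mapsto w^T$. We always apply Lemma~\ref{lem:ext} with this value.

(i) The formula $\wh S=V_{w,0}$ defines a pathwise solution.

(ii) For any solution $S^0$, the variable in \eqref{eq:tight} has the law of $\wt w((\chi_T-\chi)q)$. So the condition does not depend on $S^0$. If $S$ is a self-similar solution whose index has real part $m$, then
\begin{equation}\label{eq:nec}
\wh S\big((\chi_T-\chi)q\big)=T^{-m}\wh S\big((\chi q)_T\big)-\wh S(\chi q).
\end{equation}
The moduli of both terms on the right have the law of $|\wh S(\chi q)|$. Hence \eqref{eq:tight} is necessary.

Conversely, assume \eqref{eq:tight}. Let $\mathcal W$ be the set of tame elements of $\cD'(\Omega)$, equipped with the law of $w$. Let $\mathcal Z$ be the dual of $\cQ_m$, with a Hermitian norm. By Lemma~\ref{lem:ext}(i), $V_{w,z}$ determines $(w,z)$. By Lemma~\ref{lem:ext}(ii), the maps $(w,z)\mapsto(w^T,z^T)$ therefore form a group action. Each map $z\mapsto z^T$ is an isometry, since $|T^{m-H}|=1$, and the images of $0$ are tight by \eqref{eq:tight}.

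Lemma~\ref{lem:schmidt} gives a measurable $\zeta$ with $\zeta(w^T)=\zeta(w)^T$ almost surely. Define $S=\Phi(W)$ by $\wh S=V_{w,\zeta(w)}$. This is a pathwise solution, and for each $T$, almost surely,
\[
T^{-H}\wh S(f_T)=V_{w^T,\zeta(w^T)}(f)\qquad\text{for all }f\in\cS .
\]
This is the stated property of $\Phi$. Since $w^T\eqd w$, the process $S$ is self-similar.

(iii) There is nothing to check if $\cQ_m=\{0\}$. If $q=hr$ with $r$ a polynomial, the variable in \eqref{eq:tight} has the law of
\[
T^{\gamma-m}\wh W\big((\chi r)_T\big)-\wh W(\chi r).
\]
When $W$ is self-similar with index $H-\gamma$, the moduli of both terms have the law of $|\wh W(\chi r)|$. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{thm:stable}}

For any solution $S$, any $f\in\cD$, and any $\xi\in\R$,
\begin{equation}\label{eq:cf}
\big|\mathbb E\,\ee^{\jj\xi\real\wh S(hf)}\big|=\exp\big(-c_0|\xi|^\alpha\|\real\wh f\|_{L_\alpha}^\alpha\big).
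\end{equation}

\emph{Solvability.} The characteristic functional of a solution is continuous at $0$. So there are $N$ and $\delta>0$ such that the left side of \eqref{eq:cf} is at least $\frac12$ when $\xi=1$, $f\in\cD_A$, and $\|hf\|_N\le\delta$. Applying this to $f$ and $\jj f$ gives \eqref{eq:Ep} with $p=\alpha$.

Conversely, let $W$ be strictly stable, assume \eqref{eq:Ep}, and let $\Uop$ be an $L_\alpha$-integrator. The functional $\varphi\mapsto\exp\int\Psi(\real\Uop\varphi)$ is continuous and positive-definite on $\cS$, viewed as a real nuclear space. By the Bochner--Minlos theorem, it is the characteristic functional of a random continuous real-linear form $X$. Then $\langle S,\varphi\rangle=X(\varphi)-\jj X(\jj\varphi)$ defines a solution.

\emph{Necessity.} Let $S$ be a self-similar solution of index $H'$, and take a nonzero $f\in\cD$. The variable $|\wh S((hf)_T)|$ has the law of $T^{\real H'}|\wh W(f)|$, by self-similarity. It also has the law of $T^m|\wh W(f)|$, by the equation. Hence $\real H'=m$, and \eqref{eq:nec} shows that \eqref{eq:tight} holds.

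Fix $q\in\cQ_m$, and put $k(T)=\wt\cF((\chi_T-\chi)q)\in L_\alpha$. We pass to the limit in \eqref{eq:cf} along $f=(\chi_T-\chi)u_n$, where $hu_n\to q$. The characteristic function of $\real\wh S((\chi_T-\chi)q)$ thus has modulus
\[
\exp\big(-c_0|\xi|^\alpha\|\real k(T)\|_{L_\alpha}^\alpha\big).
\]
Tightness makes these functions equicontinuous at $0$, so $\real k(T)$ is bounded in $L_\alpha$. The same argument for $\jj q$ bounds the imaginary part. By Lemma~\ref{lem:obstruction}, $(h,m)$ is not resonant.

Suppose in addition that $W$ is skewed Cauchy and that $h$ is a polynomial. Then $m=\gamma$ and $h\in\cQ_m$. For $q=h$, the variable in \eqref{eq:tight} has the law of $\wh W(\chi_T)-\wh W(\chi)$. This family is not tight, because
\[
\wh W(\chi_T)\eqd\wh W(\chi)-(2\pi)^dc_1\nu\log T .
\]
So $h$ cannot be a polynomial in that case.

\emph{Sufficiency.} For strictly stable $W$, apply Theorem~\ref{thm:general}(ii),(iii). For skewed Cauchy $W$ we have $m=\real\gamma$. In the absence of resonance, each $q\in\cQ_m$ equals $hr$, where $r$ is a polynomial of degree $0$. Since $h$ is not a polynomial, $\cQ_m=\{0\}$, and Theorem~\ref{thm:general} applies again. \hfill$\blacksquare$

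\subsection{Proof of Proposition \ref{prop:unique}}

We start with an observation. Let $P$ be a random polynomial, and suppose that $T^{-\kappa}\wh P(f_T)$ is tight in $T$ for each $f\in\cS$. For $f=\chi\omega^\beta$, this variable is $T^{\deg\omega^\beta-\kappa}$ times a nonzero multiple of the coefficient of $x^\beta$ in $P$. Hence $P\in\cP_{\real\kappa}$ almost surely.

(i) Let $h$ be elliptic and $m\notin\Lambda$. Given a self-similar solution $S$ of index $H$, put $w_0(f)=\wh S(hf)$ and define $S'$ by $\wh{S'}=V_{w_0,0}$. Then $S'$ is self-similar, and its law depends only on that of $W$. The difference $S-S'$ is a polynomial, since $h\cD=\cD$. By the observation it lies in $\cP_m=\{0\}$.

In the remaining cases, we exhibit a nonzero self-similar process $Z$ of index $H$ with $\wh Z(hf)=0$ for all $f\in\cD$. Adding an independent copy of $Z$ to a solution changes its law. If $m\in\Lambda$, take $Z=\xi x^\beta$, where $x^\beta$ has degree $m$ and $\xi$ is uniform on the unit circle. If $m\notin\Lambda$ and $h(\theta)=0$ for some $\theta\in\Sigma$, take
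\[
\wh Z(f)=\int_0^\infty(f-f^{<m})(t^E\theta)\,t^{-H-1}\,\dd t .
\]
This integral converges by \eqref{eq:taylor}.

(ii) Let $S=\Phi(W)$ be given by Theorem~\ref{thm:general}. The pair $(S,W)$ is jointly self-similar. So $P=\Lop S-W$ is a self-similar polynomial of index $H-\gamma$, and the observation gives $P\in\cP_{m-\gamma}$. The map $\Lop:\cP_m\to\cP_{m-\gamma}$ is onto, because its transpose is multiplication by $h$. Let $B$ be a linear right inverse. Then
\[
T^{-H}(BP)_T=T^{m-H}BP=B(T^{\gamma-H}P_T).
\]
Hence $S-BP$ is self-similar, and $\Lop(S-BP)=W$. \hfill$\blacksquare$

\section{Conclusion}\label{sec:concl}

For a homogeneous symbol that is smooth away from the origin, one algebraic resonance decides whether an $L_p$-integrator can be made scale-invariant. It also decides whether a solvable equation with strictly stable noise has a self-similar solution. For general noises, the exact criterion is the tightness of finitely many families of random variables.

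We have not treated the endpoint $p=\infty$, or symbols with singularities away from the origin. For a skewed Cauchy noise and a non-regular symbol, we have not reduced solvability itself to a deterministic estimate.

\end{document}
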